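# A shorter proof of the lonely runner theorem for at most thirteen runners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sungkawichai and Trakulthongchai proved the Lonely Runner Conjecture for up to thirteen runners, using exhaustive searches modulo primes. We give a short, elementary reduction of their theorem to 115 of their 228 searches, omitting all the most expensive ones. The new ingredient is a lemma on rounding a lattice coset into an asymmetric box. It improves the known bounds on the speeds of a counterexample, and has a shorter proof. The theorem remains computer-assisted.

## 1. Introduction

Write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$, and $|u|$ for the Euclidean length of a vector. Throughout, $n=k+1$.

A *witness* for $u\in\mathbb Z^k$ is a real $t$ with $\|tu_i\|\ge 1/n$ for all $i$. The statement $LRC(k)$ says that every $u\in\mathbb Z_{>0}^k$ has a witness. A *counterexample* is a vector $u\in\mathbb Z_{>0}^k$ with no witness. We always normalise it so that $\gcd(u_1,\dots,u_k)=1$.

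**Theorem 1.** $LRC(k)$ holds for all $k\le12$.

### Previous work

The cases $k\le2$ are elementary. The cases $k=3,4,5,6$ are due to Betke–Wills, Cusick–Pomerance, Bohman–Holzman–Kleitman and Barajas–Serra [4, 6, 5, 3]. Rosenfeld [10] proved $k=7,8$, and Trakulthongchai [12] proved $k=8,9$. Theorem 1 is due to Sungkawichai and Trakulthongchai [11]. Like them, we take the cases $k\le9$ as known.

The recent proofs follow Rosenfeld's plan. One bounds the product of the speeds of a counterexample, and then shows by computer that too many primes divide it. The bound used in [11] is that of Malikiosis, Santos and Schymura [9].

Allikvere [1] later proved the cases $k=13,14$ with a much better bound, the best previously known to me. His method also applies to smaller $k$. It estimates all partial sums of the squared Gram–Schmidt lengths of a projected lattice. It also needs a speed-dependent ellipsoid, a covolume formula for that ellipsoid, a polyhedral majorization argument, and a multivariable minimisation for each $k$.

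### What is new

We keep Allikvere's idea of using all the partial sums, but work in the ordinary Euclidean norm. The gain comes from a simple observation: a runner near one end of the allowed arc is far from the other end. Lemma 3 exploits this and leads to the following bound.

**Theorem 2.** Let $k\in\{10,11,12\}$, and assume $LRC(m)$ for all $m<k$. Every counterexample satisfies $|u|<U_k$, where
$$U_{10}=6.4\cdot10^{7},\qquad U_{11}=1.2\cdot10^{9},\qquad U_{12}=2.4\cdot10^{10}.$$

The effect on the proof of Theorem 1 is as follows.

| $k$ | Bound on $\ln\prod u_i$ in [11] | Here | Primes used in [11] (largest) | Here |
|---|---|---|---|---|
| 10 | 338 | 168.3 | 61 (467) | 30 (281) |
| 11 | 435 | 216.8 | 76 (577) | 39 (349) |
| 12 | 546 | 272.0 | 91 (733) | 46 (439) |

We also give short proofs of the known auxiliary results that we need.

### What is imported

I have not eliminated the computer. Apart from the cases $k\le9$, the proof has one external input: the output of the searches of [11] for the shorter lists of primes. It is stated precisely in Section 5. It is a substantial computation, and I have not rerun it. No lemma of [1], [9] or [11] is assumed, and every other step can be checked with a calculator.

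## 2. Rounding into an asymmetric box

**Lemma 3.** Let $L\subset\mathbb R^k$ be a lattice with basis $w_1,\dots,w_j$ and Gram–Schmidt vectors $g_1,\dots,g_j$. Put $S=\sum_l|g_l|^2$. Suppose that $\alpha_i,\beta_i>0$ satisfy
$$S\,(\alpha_i^{-2}+\beta_i^{-2})\le \frac{27}{4}\qquad(1\le i\le k).$$
Then for each $y\in\operatorname{span}L$ there is $z\in y+L$ with $-\alpha_i\le z_i\le\beta_i$ for all $i$.

*Proof.* Let $\xi_1,\dots,\xi_j$ be independent and uniform on $[-1,1]$, and put $Z=\sum_l\xi_lg_l$.

*Step 1: for every convex $f:\mathbb R^k\to\mathbb R$, some $z\in y+L$ has $f(z)\le\mathbb E f(Z)$.*

We use induction on $j$, the case $j=0$ being trivial. After subtracting an integer multiple of $w_j$ from $y$, we may assume that the coefficient $a$ of $g_j$ in $y$ lies in $[0,1)$. The function
$$F(s)=\mathbb E f\Big(sg_j+\sum_{l<j}\xi_lg_l\Big)$$
is convex. The intervals $[-1,2a-1]$ and $[2a-1,1]$ have midpoints $a-1$ and $a$, so Jensen's inequality gives
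$$aF(a-1)+(1-a)F(a)\le\frac12\int_{-1}^1F(s)\,ds=\mathbb Ef(Z).$$
Hence $F(s)\le\mathbb Ef(Z)$ for some $s\in\{a-1,a\}$. One of $y-w_j$ and $y$ has the form $sg_j+y'$ with $y'\in\operatorname{span}(w_1,\dots,w_{j-1})$. Apply the induction hypothesis to $y'$ and the function $f(sg_j+\cdot\,)$.

*Step 2: a one-sided estimate.* Write $x_+=\max(x,0)$. If $X$ is uniform on $[-R,R]$ and $c>0$, then
$$\mathbb E(X/c-1)_+=\frac{(R-c)_+^2}{4Rc}\le\frac{R^2}{27c^2}=\frac{\mathbb EX^2}{9c^2}.\tag{1}$$
For $R>c$, the inequality is AM–GM applied to $2c$, $R-c$, $R-c$.

A sum of two independent centred uniform variables has a symmetric trapezoidal density, so its law is a mixture of centred uniform laws. By induction, the same holds for each coordinate $Z_i$ that is not identically zero. The inequality between the two ends of (1) therefore holds for $X=\pm Z_i$.

*Step 3.* Take
$$f(z)=\sum_{i=1}^k\Big[(-2z_i/\alpha_i-1)_++(2z_i/\beta_i-1)_+\Big].$$
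This function is convex, and it exceeds $1$ outside the required box. Since $\sum_i\mathbb EZ_i^2=S/3$, Step 2 gives
$$\mathbb Ef(Z)\le\frac49\sum_i(\alpha_i^{-2}+\beta_i^{-2})\,\mathbb EZ_i^2\le\frac49\cdot\frac{27}{4S}\cdot\frac S3=1.$$
Now apply Step 1. ∎

Step 1 is a variant of Babai's nearest-plane rounding [2]. Convex comparison is a familiar tool in rounding arguments; see for example [7]. Step 2 follows the usual proof of Gauss's inequality for unimodal laws.

We also use Babai's rounding once in its original form. Subtracting integer multiples of $w_j,\dots,w_1$ in turn puts every Gram–Schmidt coefficient of $y$ in $[-\frac12,\frac12]$. Thus
$$\text{some }z\in y+L\text{ has }|z|^2\le S/4.\tag{2}$$

## 3. The bound on the speeds

The next inequality is due to Allikvere [1]. We give a direct proof.

**Lemma 4.** Let $x_1,\dots,x_r$ and $d_1,\dots,d_r$ be positive, with $x_{j+1}\ge\frac34x_j$ and $d_{j+1}\ge\frac43d_j$ for $j<r$. Suppose that
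$$x_1+\dots+x_j\ge D_j:=d_1+\dots+d_j\qquad(1\le j\le r).$$
Then $\prod x_j\ge\prod d_j$.

*Proof.* We first show that any $m$ of the $x_j$ have sum at least $D_m$. Delete the unwanted terms one at a time, from left to right. It suffices to check that each deletion preserves the partial-sum inequalities.

Let $y_1,\dots,y_s$ be the current sequence and $y_i$ the term being deleted. For $i\le j<s$ we need
$$y_1+\dots+y_{j+1}-y_i\ge D_j.$$
This is clear if $y_i\le d_{j+1}$. Otherwise, since $y_i,y_{i+1},\dots$ are consecutive terms of the original sequence,
$$y_{i+h}\ge(3/4)^hd_{j+1}\ge d_{j+1-h}\qquad(1\le h\le j+1-i).$$
Adding these inequalities to $y_1+\dots+y_{i-1}\ge D_{i-1}$, where $D_0=0$, proves the claim.

We may therefore sort the $x_j$ in increasing order and keep the partial-sum inequalities. Summation by parts then gives
$$\sum_j\ln\frac{x_j}{d_j}\ge\sum_j\frac{x_j-d_j}{x_j}\ge0.\qquad∎$$

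**Proof of Theorem 2.** Let $u$ be a counterexample, let $\pi$ be the orthogonal projection onto $u^\perp$, and put $\Lambda=\pi\mathbb Z^k$. Since $u$ extends to a basis of $\mathbb Z^k$, the lattice $\Lambda$ has rank $k-1$ and covolume $1/|u|$.

Choose a basis $w_1,\dots,w_{k-1}$ of $\Lambda$ in the manner of Korkine and Zolotarev. That is, each Gram–Schmidt vector $g_j$ is a shortest nonzero vector in the projection of $\Lambda$ orthogonal to $w_1,\dots,w_{j-1}$. That projected lattice contains a vector $g_{j+1}+\theta g_j$ with $|\theta|\le\frac12$, so $|g_j|^2\le|g_{j+1}|^2+\frac14|g_j|^2$. With $x_j=n^2|g_j|^2$, we obtain
$$x_{j+1}\ge\tfrac34x_j,\qquad |u|=\frac{n^{k-1}}{\sqrt{x_1\cdots x_{k-1}}}.\tag{3}$$

Put $a_j=j/(n-j)$, and define
$$T_j=\frac{27/4}{a_j^{-2}+(n-2-a_j)^{-2}}\quad(1\le j\le k-2),\qquad T_{k-1}=(n-2)^2.$$
We claim that
$$x_1+\dots+x_j>T_j\qquad(1\le j\le k-1).\tag{4}$$
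Suppose that (4) fails for some $j$. We will construct a witness for $u$.

*A point with room to spare.* The space $V=\operatorname{span}(u,w_1,\dots,w_j)$ is rational and has dimension $j+1$. The polyhedron
$$\{v\in V:v_i\ge1\text{ for all }i\}$$
contains $u$ and contains no line, so it has a vertex $v$. This vertex is rational, and at least $j+1$ of its coordinates equal $1$. Its coordinates thus take at most $k-j$ distinct values, all positive.

By $LRC(k-j)$, some real multiple $y$ of $v$ satisfies $\|y_i\|\ge1/(n-j)$ for all $i$. (The existence of such a point is due to Giri and Kravitz [8, Lemma 3.3].) With braces denoting fractional parts, put
$$\alpha_i=\{y_i\}-\frac1n,\qquad\beta_i=1-\frac1n-\{y_i\}.$$
The numbers $n\alpha_i$ and $n\beta_i$ are both at least $a_j$, and their sum is $n-2$.

*Rounding it to a witness.* Let $L=\mathbb Zw_1+\dots+\mathbb Zw_j$. We find $z\in-\pi y+L$ with $-\alpha_i\le z_i\le\beta_i$ for all $i$.

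- If $j\le k-2$, convexity gives $\alpha_i^{-2}+\beta_i^{-2}\le 27n^2/(4T_j)$. Since $\sum_{l\le j}|g_l|^2\le T_j/n^2$, Lemma 3 supplies $z$.
- If $j=k-1$, then $\alpha_i=\beta_i=(n-2)/(2n)$, and (2) supplies $z$.

Now $\pi(y+z)\in\pi\mathbb Z^k$, so $y+z\equiv tu\pmod{\mathbb Z^k}$ for some real $t$. Every coordinate of $y+z$ lies in $[1/n,1-1/n]$ modulo $1$. Hence $t$ is a witness, a contradiction. This proves (4).

*The numbers.* Let $D_j$ be $T_j$ rounded down to three significant figures, and put $d_j=D_j-D_{j-1}$ with $D_0=0$.

| $k$ | $D_1,\dots,D_{k-1}$ | $\prod d_j$ |
|---|---|---|
| 10 | 0.0674, 0.333, 0.947, 2.19, 4.63, 9.49, 19.5, 40.7, 81 | $>1380$ |
| 11 | 0.0557, 0.269, 0.749, 1.68, 3.42, 6.66, 12.8, 25.4, 51.3, 100 | $>2900$ |
| 12 | 0.0468, 0.223, 0.607, 1.33, 2.62, 4.92, 9.05, 16.7, 32.0, 63.0, 121 | $>5900$ |

In each row $d_{j+1}\ge\frac43d_j$. By (3), (4) and Lemma 4, $|u|$ is less than $11^9/\sqrt{1380}$, $12^{10}/\sqrt{2900}$ and $13^{11}/\sqrt{5900}$ respectively. Each of these is below the corresponding $U_k$. ∎

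## 4. Residues of a counterexample

Parts (a) and (b) below are standard; see [10]. Part (c) is Proposition 1.4 of [11], and its proof condenses their polynomial argument.

**Lemma 5.** Let $k\ge3$, assume $LRC(k-1)$, and let $u$ be a counterexample to $LRC(k)$.

(a) Every integer $q$ with $2\le q\le n$ divides some $u_i$.

(b) No prime divides $k-1$ of the $u_i$.

(c) Suppose that $n$ and $p>kn$ are prime. Then $u$ is not congruent modulo $p$ to a multiple of $(1,2,\dots,k)$, even after reordering its coordinates and changing their signs.

*Proof.* (a) Otherwise $1/q$ is a witness.

(b) Suppose that a prime $q$ divides $u_1,\dots,u_{k-1}$. Then $q\nmid u_k$. Choose $t$ with $\|tu_i\|\ge1/k$ for all $i<k$. Adding multiples of $1/q$ to $t$ preserves these inequalities and moves $tu_k$ through $q$ equally spaced points modulo $1$. One of these points is at distance at least $1/4\ge1/n$ from $\mathbb Z$. This gives a witness.

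(c) Reordering and sign changes affect neither the witnesses nor the gcd. So suppose that $u_i\equiv ci\pmod p$ for all $i$. Then $p\nmid c$. Over $\mathbb F_n$, consider
$$P(X)=\prod_{i=1}^k(X+u_i/i).$$
By (a), some $u_i$ vanishes modulo $n$, and by the gcd condition some other does not. So $P$ has at least two distinct roots.

Since $P$ is monic of degree $n-1$, we have $\sum_{a\in\mathbb F_n}P(a)=-1$. If $P$ took only the values $0$ and $1$, it would therefore take the value $1$ exactly $n-1$ times, which is impossible. Fix an integer $a$ with $P(a)\notin\{0,1\}$ in $\mathbb F_n$.

The $k$ residues $u_i+ia$ have product $k!\,P(a)$. Hence they are all nonzero, but they are not a permutation of $\mathbb F_n^\times$. They must omit some $b\ne0$. Choose an integer $s$ with $sb\equiv-1\pmod n$. Then
$$s(u_i+ia)\equiv r_i\pmod n\qquad\text{with }1\le r_i\le n-2.$$
As $p\nmid c$, there is an integer $h$ with $ch/p\equiv sa/n+\varepsilon\pmod1$ and $0\le\varepsilon<1/p$. At the time $t=s/n+h/p$,
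$$tu_i\equiv \frac{r_i}{n}+i\varepsilon\pmod 1,\qquad 0\le i\varepsilon<\frac kp<\frac1n.$$
Thus $t$ is a witness, a contradiction. ∎

## 5. The finite check and the proof of Theorem 1

Define the following levels and sets of primes.

| $k$ | $\ell_k$ | $\mathcal P_k$ |
|---|---|---|
| 10 | 8 | the primes in $[127,281]$ |
| 11 | 144 | the primes in $[131,349]$ |
| 12 | 8 | the primes in $[167,439]$ other than $173$ |

For given $k$, $p$ and $\ell$, let $I_\ell$ be the set of $v\in(\mathbb Z/\ell p\mathbb Z)^k$ such that:

- no coordinate of $v$ is divisible by $p$;
- no prime factor of $\ell$ divides $k-1$ coordinates of $v$;
- no integer multiple of $1/(\ell p)$ is a witness for $v$.

**Computed fact** ([11, §5.2, §6 and Table 1]). *Let $p\in\mathcal P_k$. For $k=11$, the set $I_{144}$ is empty. For $k=10$ and $k=12$, every element of $I_8$ is congruent modulo $p$ to a multiple of $(1,\dots,k)$, up to order and signs.*

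For completeness, here is how this is checked. If $\ell'\mid\ell$, reduction modulo $\ell'p$ maps $I_\ell$ into $I_{\ell'}$. Each $I_\ell$ is invariant under permutations, sign changes and multiplication by units, and every unit modulo $p$ lifts to a unit modulo $\ell p$. It therefore suffices to list $I_1$ up to these symmetries and then repeatedly test all lifts of the survivors. The levels are $1,2,4,8$, followed for $k=11$ by $16,48,144$.

**Proof of Theorem 1.** Take $k=10,11,12$ in turn, so that $LRC(m)$ is known for all $m<k$. Suppose that $u$ is a counterexample, and let $p\in\mathcal P_k$.

If $p$ divides no $u_i$, then Lemma 5(b) shows that $u$ reduces to an element of $I_{\ell_k}$. For $k=11$ this set is empty. For $k=10,12$, the number $n$ is prime and $p>kn$, so the computed fact contradicts Lemma 5(c). Hence every $p\in\mathcal P_k$ divides $u_1\cdots u_k$.

These primes all exceed $n$. Together with Lemma 5(a), this shows that
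$$M_k=\operatorname{lcm}(1,\dots,n)\prod_{p\in\mathcal P_k}p$$
divides $u_1\cdots u_k$. By AM–GM and Theorem 2,
$$M_k\le u_1\cdots u_k\le\big(|u|/\sqrt k\big)^k<\big(U_k/\sqrt k\big)^k.$$
This contradicts the following values.

| $k$ | $\ln M_k$ | $k\ln(U_k/\sqrt k)$ |
|---|---|---|
| 10 | $>168.8$ | $<168.3$ |
| 11 | $>221.6$ | $<216.8$ |
| 12 | $>273.8$ | $<272.0$ |

So no counterexample exists. ∎

## 6. Two comparisons

Neither comparison is used in the proof.

**Allikvere's bound.** The proof of Theorem 2 applies unchanged to $k=13,14$, the cases evaluated in [1].

| $k$ | $D_1,\dots,D_{k-1}$ | $\prod d_j$ |
|---|---|---|
| 13 | 0.0399, 0.187, 0.501, 1.07, 2.07, 3.78, 6.69, 11.8, 21.2, 39.4, 76.0, 144 | $>11300$ |
| 14 | 0.0344, 0.159, 0.421, 0.891, 1.68, 2.99, 5.14, 8.73, 14.9, 26.1, 47.6, 90.1, 169 | $>20900$ |

These rows give $|u|<5.4\cdot10^{11}$ and $|u|<1.4\cdot10^{13}$. Hence $\ln\prod u_i$ is less than $334.6$ and $405.4$ respectively. The corresponding bounds in [1] are $341.03$ and $414.78$. So the shorter argument also gives the slightly stronger product bound.

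**The cost of the search.** The empirical model in [11] takes the running time for one prime to be proportional to $p^{(k+1)/2}$. It estimates about forty days on a ten-core machine for $k=12$. Under that model, the primes in $\mathcal P_{12}$ account for between 2% and 3% of the cost, or about one day. This is an estimate, not a measured time.
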